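\documentclass[12pt]{article}
\usepackage[centertags,intlimits]{amsmath}
\usepackage{amsfonts,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\title{A short proof of the large deviation principle for a loss network with diminishing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A short, self--contained proof is given of Puhalskii's trajectorial large deviation principle for a multiclass loss network whose transition rates vanish at the boundary of the state space. The lower bound is obtained by stopping one exponential martingale when the process leaves a tube. The boundary is dealt with by a scaling inequality. No change of measure, no law of large numbers and no information on the optimisers in the Legendre transform are needed.
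\end{abstract}

\begin{flushleft}
MSC: 60F10, 60J27, 60K25

Key words: large deviations; loss networks; diminishing rates; exponential martingales

Short title: a short proof of an LDP
\end{flushleft}

\section{Introduction}
\label{sec:introduction}

In the loss network of Antunes et al.\ \cite{AFRT}, $K$ classes of mobile customers share $n\ge2$ identical nodes with $C$ units of capacity apiece. Every node receives a rate $\alpha_k$ Poisson stream of class $k$ customers, each of whom needs $A_k>0$ units. While in the network, a class $k$ customer quits at rate $\delta_k$ and, at rate $\gamma_k$\,, tries to move to a node drawn uniformly from the other $n-1$\,. A customer who finds too little free capacity, whether coming from outside or from another node, is lost. All clocks and draws are independent. It is assumed below that $\alpha_k>0$\,, $\gamma_k\ge0$\,, $\delta_k\ge0$ and $\gamma_k+\delta_k>0$\,.

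The mean field limit of this network can have more than one stable equilibrium \cite{AFRT}, which led Tibi \cite{Tib} and Puhalskii \cite{Puh22} to study its metastability. The central result of \cite{Puh22}, Theorem 2.1 there, is a trajectorial large deviation principle (LDP). The purpose of this paper is to give a simpler proof of that theorem. The applications to invariant measures and exit times in \cite{Puh22} are not revisited.

The possible populations of a node form the set $\Theta=\{\theta\in\Z_+^K:\,\sum_k\theta_kA_k\le C\}$\,, which is supposed to have at least two elements. Let $\bbS\subset\R^\Theta$ denote the simplex of probability vectors and let $\bbS^{(n)}=\bbS\cap n^{-1}\Z^\Theta$\,. The LDP concerns the $\bbS^{(n)}$--valued Markov process $Y^{(n)}$ whose entry $Y^{(n)}_\theta(t)$ is the fraction of the nodes that have population $\theta$ at time $t$\,. A transition that involves such a node has a rate that vanishes with this fraction. These are the diminishing rates of Shwartz and Weiss \cite{SW}. They make the local deviation function singular at the boundary of $\bbS$\,, which is an obstacle to proving the lower bound.

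The proof in \cite{Puh22} rests on the theory of maxingale problems \cite{Puh01}, on a bound for the optimisers in a Legendre transform, and on a Markov property of the large deviation limit. General results on diminishing rates have been obtained by other means. Dupuis et al.\ \cite{DRW} treat mean field systems with simultaneous jumps through a variational representation for Poisson random measures. Patterson and Renger \cite{PR} treat reaction fluxes with random initial conditions by a change of measure preceded by four approximation steps. Agazzi et al.\ \cite{AAPR} avoid a change of measure by estimating the numbers and types of jumps, using a covering of the state space with an escape direction for each boundary piece. Kraaij \cite{Kra} uses Hamilton--Jacobi equations for systems in which the particles jump one at a time.

The lower bound is proved here as follows. Optional stopping is applied to the exponential martingale of a steep quadratic penalty for straying from a trajectory. This shows at once that the cost of staying in a tube is at most the integral of the worst local cost across the tube (Lemma \ref{le:tube}). The trajectory only has to be absolutely continuous, so it is neither smoothed nor cut into pieces. To control the worst local cost, one follows the mean field flow for a short time and then runs a slightly shrunk and slowed down copy of the given trajectory. Since the rates are polynomials with nonnegative coefficients, this adds almost nothing to the cost (Lemma \ref{le:scale}).

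Several ingredients are borrowed. The mean field flow is used for entering the interior in \cite{DRW}. Monotonicity and superhomogeneity of the rates are exploited in \cite{PR}, and trajectories are shrunk toward an interior point in Pardoux and Samegni--Kepgnou \cite{PS}. Quadratic penalties and barriers are familiar from the maximum principle and from the PDE approach to large deviations, see Evans and Ishii \cite{EI} and Feng and Kurtz \cite{FK}. The upper bound is a version of the standard argument, cf.\ Dupuis et al.\ \cite{DEW} and Puhalskii \cite{Puh01}. What appears to be new is the tube estimate and its pairing with the scaling inequality.

Section \ref{sec:LDP} contains the statement and the entire proof. No result of large deviation theory is invoked. The probabilistic tools are the exponential martingale of a counting process and Doob's maximal inequality and optional stopping theorem.

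\section{The trajectorial LDP}
\label{sec:LDP}

Let $(e_k)$ and $(f_\theta)$ be the standard bases of $\R^K$ and $\R^\Theta$\,, and let $\Theta_k^\pm=\{\theta\in\Theta:\,\theta\pm e_k\in\Theta\}$\,. Norms are Euclidean and inequalities between vectors are entrywise. The network has finitely many types of transitions. Type $j$ is assigned a vector $v_j$ and a function $r_j(x)$ according to the following table, in which $k$ runs from $1$ to $K$\,.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{indices}&v_j&r_j(x)\\\hline
\theta\in\Theta_k^+&f_{\theta+e_k}-f_\theta&\alpha_kx_\theta\\
\theta\in\Theta_k^-&f_{\theta-e_k}-f_\theta&
\bigl(\delta_k+\gamma_k\sum_{\theta'\in\Theta\setminus\Theta_k^+}x_{\theta'}\bigr)\theta_kx_\theta\\
\theta\in\Theta_k^-,\ \theta'\in\Theta_k^+&
f_{\theta-e_k}-f_\theta+f_{\theta'+e_k}-f_{\theta'}&\gamma_k\theta_kx_\theta x_{\theta'}
\end{array}
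\end{equation*}
The rows describe, in turn, admissions, departures together with failed moves, and successful moves. For $x\in\bbS$ and $\lambda,z\in\R^\Theta$\,, let
\begin{equation*}
H(x,\lambda)=\sum_jr_j(x)(e^{\lambda\cdot v_j}-1)\,,\qquad
L(x,z)=\sup_{\lambda\in\R^\Theta}\bigl(\lambda\cdot z-H(x,\lambda)\bigr)\,.
\end{equation*}
These are the functions in (2.1) and (2.2) of \cite{Puh22}. As $H(x,0)=0$\,, one has $L\ge0$\,. For $\by$ in the Skorohod space $\D(\R_+,\R^\Theta)$\,, let
\begin{equation*}
I_y^\ast(\by)=\int_0^\infty L(\by(s),\dot\by(s))\,ds
\end{equation*}
if $\by$ is $\bbS$--valued, is absolutely continuous on bounded intervals and starts at $y$\,. For all other $\by$\,, let $I^\ast_y(\by)=\infty$\,.

\begin{theorem}[Puhalskii \cite{Puh22}]
\label{the:LDP}
Suppose that $Y^{(n)}(0)=y^{(n)}\in\bbS^{(n)}$ and that $y^{(n)}\to y\in\bbS$\,. Then the LDP with deviation function $I_y^\ast$ holds for $Y^{(n)}$ in $\D(\R_+,\R^\Theta)$\,. That is, the sets $\{I_y^\ast\le b\}$\,, $b\in\R_+$\,, are compact and, for closed $F$ and open $G$\,,
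\begin{align}
\label{eq:upper}
\limsup_{n\to\infty}\frac1n\,\ln\bP(Y^{(n)}\in F)&\le-\inf_{\by\in F}I_y^\ast(\by)\,,\\
\label{eq:lower}
\liminf_{n\to\infty}\frac1n\,\ln\bP(Y^{(n)}\in G)&\ge-\inf_{\by\in G}I_y^\ast(\by)\,.
\end{align}
\end{theorem}

\begin{remark}
The points $y^{(n)}$ and $y$ may lie on the boundary of $\bbS$\,. The values $\delta_k=0$\,, which occur in the bistable example of \cite{AFRT}, are allowed. All that is used about the Skorohod topology is that it is metrisable and is weaker than the topology of locally uniform convergence.
\end{remark}

Both bounds come from one family of martingales. Let $N_j^{(n)}(t)$ count the type $j$ transitions up to time $t$\,. Each of them moves $Y^{(n)}$ by $v_j/n$\,. In state $x$ they occur at rate $nr_j^{(n)}(x)$\,, where $r_j^{(n)}$ is read off the table on replacing the factor $x_{\theta'}$ with $(nx_{\theta'}-\ind_{\{\theta'=\theta\}})/(n-1)$\,, the probability that the destination has population $\theta'$\,. Hence, $r_j^{(n)}=r_j+O(1/n)$\,. Here and below, the $O$ and $o$ terms have nonrandom bounds that are uniform over the states and over a fixed time interval $[0,T]$\,.

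Given bounded Borel functions $g_j$ on $[0,T]\times\bbS$\,, define $M^{(n)}$ by
\begin{multline*}
\ln M^{(n)}(t)=\sum_j\int_0^tg_j(s,Y^{(n)}(s-))\,dN^{(n)}_j(s)\\
-n\sum_j\int_0^tr_j^{(n)}(Y^{(n)}(s))\bigl(e^{g_j(s,Y^{(n)}(s))}-1\bigr)\,ds\,.
\end{multline*}
This is a mean one martingale on $[0,T]$\,. Indeed, it is a local martingale because $dM^{(n)}(t)=M^{(n)}(t-)\sum_j(e^{g_j}-1)(dN_j^{(n)}(t)-nr_j^{(n)}\,dt)$\,. For fixed $n$\,, its supremum is integrable because the rates are bounded, so that $\sum_jN_j^{(n)}(T)$ is stochastically dominated by a Poisson variable. If $g_j(s,x)=\lambda(s,x)\cdot v_j+O(1/n)$\,, where $\lambda$ is bounded and does not depend on $n$\,, then
\begin{multline}
\label{eq:M}
\ln M^{(n)}(t)=\sum_j\int_0^tg_j(s,Y^{(n)}(s-))\,dN^{(n)}_j(s)\\
-n\int_0^tH\bigl(Y^{(n)}(s),\lambda(s,Y^{(n)}(s))\bigr)\,ds+O(1)\,.
\end{multline}
For the upper bound, $\lambda$ will depend on time only. For the lower bound, it will be proportional to the displacement from a trajectory.

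The upper bound is prepared first. A rational step function is a finite sum $\lambda(s)=\sum_i\lambda_i\ind_{(s_i,t_i]}(s)$\,, where the $\lambda_i\in\R^\Theta$ have rational entries and the intervals are disjoint with rational endpoints. For such $\lambda$ and $\by\in\D(\R_+,\bbS)$\,, let
\begin{equation*}
\Psi_\lambda(\by)=\sup_{t\ge0}\Bigl(\sum_i\lambda_i\cdot\bigl(\by(t\wedge t_i)-\by(t\wedge s_i)\bigr)-\int_0^tH(\by(s),\lambda(s))\,ds\Bigr)\,.
\end{equation*}
Only $t\le\max_it_i$ matter in this supremum. Enumerate the rational step functions and let $I_m$ be the maximum of $\Psi_\lambda$ over the first $m$ of them. By the definition and nonnegativity of $L$\,, $I_m\le I_y^\ast$\,. By \eqref{eq:M} with $g_j(s,x)=\lambda(s)\cdot v_j$ and Doob's maximal inequality, $\bP(\Psi_\lambda(Y^{(n)})>b)\le e^{-nb+O(1)}$\,. Therefore, for all $m\in\N$ and $b\in\R$\,,
\begin{equation}
\label{eq:Im}
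\limsup_{n\to\infty}\frac1n\,\ln\bP(I_m(Y^{(n)})>b)\le-b\,.
\end{equation}

\begin{lemma}
\label{le:compact}
Let $\by^m\in\D(\R_+,\bbS)$ be such that $\by^m(0)\to y$ and $I_m(\by^m)\le b<\infty$\,, for all $m$\,. Then a subsequence converges locally uniformly to some $\by$ with $I_y^\ast(\by)\le b$\,.
\end{lemma}

\begin{proof}
For $\kappa\in\N$\,, let $h(\kappa)=\max\{\abs{H(x,\lambda)}:\,x\in\bbS,\,\abs\lambda\le\kappa\}$\,. Given rational $s\ge0$ and $\Delta>0$\,, the step functions $\pm\kappa f_\theta\ind_{(s,s+\Delta]}$ show that, for all great enough $m$\,,
\begin{equation*}
\sup_{t\in[s,s+\Delta]}\abs{\by^m_\theta(t)-\by^m_\theta(s)}\le\frac{b+h(\kappa)\Delta}{\kappa}\,.
\end{equation*}
The righthand side is made arbitrarily small by choosing $\kappa$ and then $\Delta$\,. Hence, a subsequence that converges at all rational times is uniformly Cauchy on bounded intervals, and its limit $\by$ is continuous. The limit is $\bbS$--valued, starts at $y$ and satisfies $\Psi_\lambda(\by)\le b$ for every rational step function $\lambda$\,, since $\Psi_\lambda$ is continuous under locally uniform convergence.

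Taking $\lambda=\kappa f_\theta\sum_i\pm\ind_{(s_i,t_i]}$ with suitable signs yields
\begin{equation*}
\sum_i\abs{\by_\theta(t_i)-\by_\theta(s_i)}\le\frac{b+h(\kappa)\sum_i(t_i-s_i)}{\kappa}\,.
\end{equation*}
By continuity, the endpoints here need not be rational, so $\by$ is absolutely continuous. Consequently, for all $T$ and all rational step functions $\lambda$\,,
\begin{equation}
\label{eq:dual}
\int_0^T\bigl(\lambda(s)\cdot\dot\by(s)-H(\by(s),\lambda(s))\bigr)\,ds\le b\,.
\end{equation}
Any bounded Borel function on $[0,T]$ is an a.e.\ limit of uniformly bounded rational step functions, so it satisfies \eqref{eq:dual} by dominated convergence. Let $p_1=0,p_2,p_3,\ldots$ be dense in $\R^\Theta$ and let $\lambda(s)$ be the first of $p_1,\ldots,p_l$ that maximises the integrand in \eqref{eq:dual}. The integrand is then nonnegative and increases to $L(\by(s),\dot\by(s))$ as $l\to\infty$\,. By monotone convergence in $l$ and then in $T$\,, $I_y^\ast(\by)\le b$\,.
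\end{proof}

The remaining three lemmas serve the lower bound. Let $R(x)=\sum_jr_j(x)$ and $V(x)=\sum_jr_j(x)v_j$\,. Write $\theta'\sim\theta$ if $\theta,\theta'\in\Theta$ and $\theta'=\theta\pm e_k$ for some $k$\,. Collecting the terms in the table gives, for $x\in\bbS$\,,
\begin{equation}
\label{eq:V}
V_\theta(x)=\sum_{\theta'\sim\theta}\bigl(q_{\theta',\theta}(x)x_{\theta'}-q_{\theta,\theta'}(x)x_\theta\bigr)\,,
\end{equation}
with the positive coefficients
\begin{equation*}
q_{\theta,\theta+e_k}(x)=\alpha_k+\gamma_k\sum_{\theta''\in\Theta}\theta''_kx_{\theta''}\,,\qquad
q_{\theta,\theta-e_k}(x)=(\delta_k+\gamma_k)\theta_k\,.
\end{equation*}
Fix $c>0$ which, on $\bbS$\,, is a Lipschitz constant for $R$ and $V$ and is an upper bound for $R$ and for all the sums $\sum_{\theta'\sim\theta}q_{\theta,\theta'}$\,.

The next lemma is the key step. Without the last term, condition \eqref{eq:cond} would say that $L(x,\dot\bx(t))\le\ell(t)$ across a tube about $\bx$\,. That term allows the tube to meet the boundary of $\bbS$ while $\bx$ follows the vector field $V$\,.

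\begin{lemma}
\label{le:tube}
Let $\bx:[0,T]\to\R^\Theta$ be absolutely continuous with $\bx(0)=y$\,, let $\ell\ge0$ be integrable on $[0,T]$ and let $\eta>0$\,. Suppose that, for almost all $t\in[0,T]$\,,
\begin{equation}
\label{eq:cond}
\lambda\cdot\dot\bx(t)-H(x,\lambda)\le\ell(t)+c\,\abs\lambda\,\abs{x-\bx(t)}
\end{equation}
whenever $\lambda\in\R^\Theta$\,, $x\in\bbS$ and $\abs{x-\bx(t)}<\eta$\,. Then, under the hypotheses of Theorem \ref{the:LDP},
\begin{equation*}
\liminf_{n\to\infty}\frac1n\,\ln\bP\bigl(\sup_{t\le T}\abs{Y^{(n)}(t)-\bx(t)}\le\eta\bigr)\ge-\int_0^T\ell(t)\,dt\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Lambda=\int_0^T\ell(t)\,dt$\,, let $\beta=(\Lambda+1)e^{2cT}/\eta^2$ and let
\begin{equation*}
\phi(t,x)=-\beta e^{-2ct}\abs{x-\bx(t)}^2\,,\qquad\lambda(t,x)=\nabla_x\phi(t,x)=-2\beta e^{-2ct}(x-\bx(t))\,.
\end{equation*}
Differentiation gives $\partial_t\phi(t,x)=c\,\abs{\lambda(t,x)}\,\abs{x-\bx(t)}-\lambda(t,x)\cdot\dot\bx(t)$\,. By \eqref{eq:cond}, for almost all $t$ and all $x\in\bbS$ with $\abs{x-\bx(t)}<\eta$\,,
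\begin{equation}
\label{eq:sub}
\partial_t\phi(t,x)+H(x,\lambda(t,x))\ge-\ell(t)\,.
\end{equation}
Consider $M^{(n)}$ with
\begin{equation*}
g_j(t,x)=n\bigl(\phi(t,x+v_j/n)-\phi(t,x)\bigr)=\lambda(t,x)\cdot v_j+O(1/n)\,.
\end{equation*}
The sum over $j$ in \eqref{eq:M} is then $n$ times the sum of the jumps of $\phi(s,Y^{(n)}(s))$ up to time $t$\,. As $Y^{(n)}$ is piecewise constant, it equals
\begin{equation*}
n\Bigl(\phi(t,Y^{(n)}(t))-\phi(0,y^{(n)})-\int_0^t\partial_t\phi(s,Y^{(n)}(s))\,ds\Bigr)\,.
\end{equation*}
Let $\tau=\inf\{t\in[0,T]:\,\abs{Y^{(n)}(t)-\bx(t)}\ge\eta\}$\,, with $\inf\emptyset=\infty$\,. By \eqref{eq:M}, \eqref{eq:sub} and the convergence $\phi(0,y^{(n)})\to0$\,,
\begin{equation*}
\frac1n\,\ln M^{(n)}(\tau\wedge T)\le\phi\bigl(\tau\wedge T,Y^{(n)}(\tau\wedge T)\bigr)+\Lambda+o(1)\,.
\end{equation*}
The first term on the right is never positive. If $\tau\le T$\,, then, by right continuity, it is at most $-\beta e^{-2cT}\eta^2=-\Lambda-1$\,. Optional stopping yields
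\begin{equation*}
1=\bE M^{(n)}(\tau\wedge T)\le e^{n\Lambda+o(n)}\,\bP(\tau>T)+e^{-n+o(n)}\,.
\end{equation*}
Hence, $\bP(\tau>T)\ge e^{-n\Lambda+o(n)}$\,, for all great enough $n$\,.
\end{proof}

\begin{lemma}
\label{le:scale}
If $x,x'\in\bbS$\,, $a\in(0,1)$ and $x\ge ax'$\,, then, for all $z\in\R^\Theta$\,,
\begin{equation*}
L(x,a^2z)\le a^2L(x',z)+4c(1-a)\,.
\end{equation*}
\end{lemma}

\begin{proof}
The entries of $x-ax'$ are nonnegative and sum to $1-a$\,, so $\abs{x-x'}\le\abs{x-ax'}+(1-a)\abs{x'}\le2(1-a)$\,. Each $r_j$ is a polynomial of degree at most two with nonnegative coefficients, so $r_j(x)\ge a^2r_j(x')$\,. Therefore,
\begin{align*}
a^2H(x',\lambda)-H(x,\lambda)&=\sum_j\bigl(r_j(x)-a^2r_j(x')\bigr)(1-e^{\lambda\cdot v_j})\le R(x)-a^2R(x')\\
&\le c\,\abs{x-x'}+c(1-a^2)\le4c(1-a)\,.
\end{align*}
It remains to add $a^2(\lambda\cdot z-H(x',\lambda))$ to both sides and take suprema over $\lambda$\,.
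\end{proof}

\begin{lemma}
\label{le:flow}
The equation $\dot\bu=V(\bu)$ has an $\bbS$--valued solution with $\bu(0)=y$\,, and $\bu_\theta(t)>e^{-ct}y_\theta$\,, for all $t>0$ and $\theta\in\Theta$\,.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $x+\Delta V(x)\in\bbS$ when $x\in\bbS$ and $0\le\Delta\le1/c$\,. Thus, the Euler polygons stay in $\bbS$ and provide a solution in the limit. By \eqref{eq:V} again,
\begin{equation*}
\frac{d}{dt}\bigl(e^{ct}\bu_\theta(t)\bigr)\ge e^{ct}\sum_{\theta'\sim\theta}q_{\theta',\theta}(\bu(t))\,\bu_{\theta'}(t)\ge0\,.
\end{equation*}
It follows that an entry that is positive initially stays positive. It also follows that if $\bu_{\theta'}>0$ on $(0,\infty)$ and $\theta\sim\theta'$\,, then $e^{ct}\bu_\theta(t)>y_\theta\ge0$ on $(0,\infty)$\,. The graph $(\Theta,\sim)$ has at least two vertices and is connected, every $\theta$ being joined to $0$ by removing customers one at a time. Hence, the strict inequality spreads to all $\theta$\,.
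\end{proof}

\begin{proof}[Proof of Theorem \ref{the:LDP}]
Since $I_m\le I_y^\ast$\,, Lemma \ref{le:compact} shows that the sets $\{I_y^\ast\le b\}$ are compact.

Let $F$ be closed and let $b<\inf_FI_y^\ast$\,. There exists $m$ such that $I_m(\by)>b$ for all $\bbS$--valued $\by\in F$ with $\abs{\by(0)-y}\le1/m$\,, for otherwise Lemma \ref{le:compact} would produce $\by\in F$ with $I_y^\ast(\by)\le b$\,. Thus, $\bP(Y^{(n)}\in F)\le\bP(I_m(Y^{(n)})>b)$ for all great enough $n$\,, and \eqref{eq:upper} follows from \eqref{eq:Im}.

Let $G$ be open and let $\by\in G$ be such that $I_y^\ast(\by)<\infty$\,. Choose $T>0$ and $\sigma>0$ so that $G$ contains every trajectory that is within $2\sigma$ of $\by$ on $[0,T]$\,. For $\epsilon\in(0,T)$\,, let $a=e^{-c\epsilon}$ and $w=\bu(\epsilon)-ay$\,. By Lemma \ref{le:flow}, all entries of $w$ are positive. Define
\begin{equation*}
\bx(t)=
\begin{cases}
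\bu(t)\,,&0\le t\le\epsilon\,,\\
w+a\,\by(a(t-\epsilon))\,,&\epsilon\le t\le T\,.
\end{cases}
\end{equation*}
This function is absolutely continuous, starts at $y$ and tends to $\by$ uniformly on $[0,T]$ as $\epsilon\to0$\,. Let $\epsilon$ be small enough for it to be within $\sigma$ of $\by$\,, and let $\eta=\sigma\wedge\min_\theta w_\theta$\,.

Condition \eqref{eq:cond} is checked next. Let $t<\epsilon$\,. The inequality $e^u-1\ge u$ gives $H(x,\lambda)\ge\lambda\cdot V(x)$\,, so that
\begin{equation*}
\lambda\cdot\dot\bx(t)-H(x,\lambda)\le\lambda\cdot\bigl(V(\bx(t))-V(x)\bigr)\le c\,\abs\lambda\,\abs{x-\bx(t)}\,,
\end{equation*}
which is \eqref{eq:cond} with $\ell(t)=0$\,. Let $t>\epsilon$ and $s=a(t-\epsilon)$\,. Then $\dot\bx(t)=a^2\dot\by(s)$ a.e., and $\abs{x-\bx(t)}<\eta$ implies that $x\ge a\by(s)$\,. By Lemma \ref{le:scale}, \eqref{eq:cond} holds with
\begin{equation*}
\ell(t)=a^2L(\by(s),\dot\by(s))+4c(1-a)\,.
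\end{equation*}
As $G$ contains every trajectory that is within $\eta$ of $\bx$ on $[0,T]$\,, Lemma \ref{le:tube} yields
\begin{equation*}
\liminf_{n\to\infty}\frac1n\,\ln\bP(Y^{(n)}\in G)\ge-\int_0^T\ell(t)\,dt\ge-aI_y^\ast(\by)-4c(1-a)T\,.
\end{equation*}
Letting $\epsilon\to0$\,, so that $a\to1$\,, proves \eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPR}
A.~Agazzi, L.~Andreis, R.I.A.~Patterson, and D.R.M.~Renger.
Large deviations for Markov jump processes with uniformly diminishing rates.
\emph{Stochastic Process. Appl.}, 152:533--559, 2022.

\bibitem{AFRT}
N.~Antunes, C.~Fricker, P.~Robert, and D.~Tibi.
Stochastic networks with multiple stable points.
\emph{Ann. Probab.}, 36(1):255--278, 2008.

\bibitem{DEW}
P.~Dupuis, R.S.~Ellis, and A.~Weiss.
Large deviations for Markov processes with discontinuous statistics, I: general upper bounds.
\emph{Ann. Probab.}, 19(3):1280--1297, 1991.

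\bibitem{DRW}
P.~Dupuis, K.~Ramanan, and W.~Wu.
Large deviation principle for finite-state mean field interacting particle systems.
arXiv:1601.06219, 2016.

\bibitem{EI}
L.C.~Evans and H.~Ishii.
A PDE approach to some asymptotic problems concerning random differential equations with small noise intensities.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 2(1):1--20, 1985.

\bibitem{FK}
J.~Feng and T.G.~Kurtz.
\emph{Large Deviations for Stochastic Processes}.
American Mathematical Society, 2006.

\bibitem{Kra}
R.C.~Kraaij.
Flux large deviations of weakly interacting jump processes via well-posedness of an associated Hamilton--Jacobi equation.
arXiv:1711.00274.

\bibitem{PS}
E.~Pardoux and B.~Samegni-Kepgnou.
Large deviation principle for epidemic models.
\emph{J. Appl. Probab.}, 54(3):905--920, 2017.

\bibitem{PR}
R.I.A.~Patterson and D.R.M.~Renger.
Large deviations of reaction fluxes.
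arXiv:1802.02512, 2018.

\bibitem{Puh01}
A.A.~Puhalskii.
\emph{Large Deviations and Idempotent Probability}.
Chapman \& Hall/CRC, 2001.

\bibitem{Puh22}
A.A.~Puhalskii.
On the metastability of a loss network with diminishing rates.
arXiv:2201.03273, 2022.

\bibitem{SW}
A.~Shwartz and A.~Weiss.
Large deviations with diminishing rates.
\emph{Math. Oper. Res.}, 30(2):281--310, 2005.

\bibitem{Tib}
D.~Tibi.
Metastability in communication networks.
arXiv:1002.0796, 2010.

\end{thebibliography}

\end{document}
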